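\documentclass[letterpaper,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hi}{f_{\mathrm{hi}}}
\newcommand{\lo}{f_{\mathrm{lo}}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Failure of Scattering with a Positive Potential]{Failure of Scattering for Defocusing Schr\"odinger Systems with a Positive Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Proofs of large data scattering for defocusing Schr\"odinger equations assume that the potential is repulsive in some sense. It is natural to expect that positivity of the potential is enough.

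We show that this is false once two such equations, with different nonlinear coefficients, are coupled by a constant linear term, however weak. For every dimension $n\ge3$ and every odd power $p\geq 3$, we construct a positive, smooth, exponentially decaying scalar potential for which the system has a localized standing wave. This includes the cubic and the energy-critical quintic equations in three dimensions. The same holds for Klein--Gordon and wave systems. We do not decide the case of a single equation, but we show that it cannot be settled by a vector field multiplier with positive commutator.

\section{Introduction and Notation}
Let $H=-\Delta+V(x)$ on $\R^n$, $n\ge3$, with $V$ real, smooth and rapidly decreasing. Our starting point is the defocusing equation
\begin{equation}\label{nls}
 i\partial_t\psi=H\psi+\lambda|\psi|^{p-1}\psi,\qquad \lambda>0 .
\end{equation}
If $V\ge0$, then $H$ has no bound states, the linear flow disperses like the free one \cite{JSS}, and every term in the energy is nonnegative. Nothing seems able to hold a solution in place.

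For large data, proofs of scattering rest on a-priori estimates of Morawetz type \cite{Mor,LS,GV}. To a real vector field $X$ one associates the multiplier $\gamma_X=-i(X\cdot\nabla+\nabla\cdot X)$. Along the flow of \eqref{nls},
\begin{equation}\label{virial}
 \frac{\ud}{\ud t}(\psi,\gamma_X\psi)=(\psi,i[H,\gamma_X]\psi)+2\lambda\frac{p-1}{p+1}\int(\dv X)|\psi|^{p+1}\ud x .
\end{equation}
A radial field makes both terms nonnegative when $x\cdot\nabla V\le0$; see \cite{Hong} for the resulting scattering theorem. Soffer and Xiao \cite{SX} summed multipliers centered along a line and reached potentials that are repulsive relative to that line. Lafontaine \cite{Laf} proved scattering for a sum of two repulsive potentials.

It is pointed out in \cite{SX} that the large data problem is open for a general smooth $V\ge0$. Results without a geometric hypothesis leave room for a localized part of the solution, as in \cite{Tao08,SS}, or they add damping where repulsiveness fails, as in \cite{LaSh}. A similar question for waves outside obstacles is discussed in \cite{LL}. In each case one would like to know whether the geometric hypothesis is only a limitation of the method.

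We show that it is more than that. Consider two copies of \eqref{nls} with the same potential and a constant linear coupling:
\begin{equation}\label{sys}
\begin{aligned}
 i\partial_t\psi_1&=H\psi_1+\epsilon\psi_2+\lambda_1|\psi_1|^{p-1}\psi_1,\\
 i\partial_t\psi_2&=H\psi_2+\epsilon\psi_1+\lambda_2|\psi_2|^{p-1}\psi_2,
\end{aligned}
\qquad \lambda_1,\lambda_2>0 .
\end{equation}
For $p=3$ this is a standard model of coherently coupled condensates \cite{AR}. The linear flow is $e^{-itH}$ times a unitary matrix, so it obeys the same dispersive estimates as in the scalar case. The coupling commutes with every $\gamma_X$, so \eqref{virial} holds after summing over the two components.

Nevertheless, for every $\epsilon\ne0$, every $\lambda_1\ne\lambda_2$ and every odd $p\geq3$, there is a Schwartz potential $V>0$ for which \eqref{sys} has an exponentially localized standing wave. See Theorem \ref{thm:main}. The equation is fixed in advance, and only $V$ is constructed. We know of no earlier example of this kind with a defocusing power nonlinearity and a nonnegative, rapidly decreasing scalar potential.

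Whether all solutions of the single equation \eqref{nls} scatter for every $V\ge0$ is not decided here. Our example shows that no argument which also applies to \eqref{sys} can prove it. In particular, the scalar operator $H$ of the example has no Morawetz multiplier, with any number of centers. See Corollaries \ref{cor:noscat}, \ref{cor:nomult} and \ref{cor:KG}.

In the variables $f=(\psi_1+\psi_2)/2$ and $g=(\psi_1-\psi_2)/2$, we place the frequency below the continuous spectrum for $f$ and inside it for $g$. We must then prevent $g$ from radiating. This takes four steps.

First, a ring-shaped bump traps a mode $g$ of large angular momentum, up to an exponentially small error. On the inner side of the ring the barrier is only centrifugal.

Second, the nonlinearity and a small local change of $V$ convert a little of this mode into a slowly varying part of $f$. That part does not feel the centrifugal barrier. It leaves through the middle of the ring and is dominant outside.

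Third, the source $f^p$ in the equation for $g$ varies so slowly that it hardly radiates. Outside the ring, $g$ is therefore close to a positive multiple of $f^p$. A fixed point argument gives an exact solution of this form on a ball.

Finally, outside the ball we prescribe the ratio $g/f$. The system becomes a linear transport equation, and we use it to continue the solution to infinity with $V>0$.

Several ingredients are borrowed. Reading off a potential from a prescribed solution goes back to von Neumann and Wigner \cite{vNW}. Trapped modes of large angular momentum are classical (see \cite{Ral}), and we estimate them by Agmon's method \cite{Ag}. Solitary waves with frequency in the continuous spectrum are known in other models as embedded solitons \cite{YMK}. Tao \cite{Tao18} used a defocusing system, with a specially built nonlinearity, to limit the possible approaches to the scalar regularity problem.

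We now fix notation. The construction has a large integer parameter $m$ and two small parameters. We choose $s$ small depending on $n,p$, then $\eta$ small depending on $s$, and then let $m\to\infty$. Positive constants $C,c$ depend only on $n,p$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $m\to\infty$, and may depend on $s,\eta$ and the number of derivatives taken. We fix $0<\alpha<1$ and put $B=\{|x|<3\}$. Operators on $B$ carry Dirichlet conditions.

We use three standard facts; see \cite{GT} for the elliptic theory.
\begin{enumerate}
\item[(E1)] If the derivatives of $W$ are polynomially bounded in $m$, then the local elliptic estimates for $-\Delta+W$ hold with polynomially bounded constants. In particular, a polynomial $L^2$ bound for $(-\Delta+W)^{-1}$ on $B$ gives a polynomial bound from $C^{k,\alpha}$ to $C^{k+2,\alpha}$.
\item[(E2)] If $\Delta u=Wu$ and $W\ge M^2$ on a ball of radius $\ell$, then $|u|\le Ce^{-cM\ell}\sup|u|$ at the center.
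\item[(E3)] The kernel $Y_M>0$ of $(-\Delta+M^2)^{-1}$ on $\R^n$ satisfies $\int Y_Me^{\kappa M|x|}\ud x\le(1+C\kappa)M^{-2}$ for $0\le\kappa\le1/2$.
\end{enumerate}

The following identity moves an error term into the potential, even where the solution changes sign.

\begin{lemma}[Division lemma]\label{lem:div}
Let $V$ be smooth, let $g,Z\in C^{k+2,\alpha}$ be real, $k\ge1$, and suppose that
$(-\Delta+V-\omega)g+S=Z$.
Assume that $g$ and $\nabla g$ have no common zero on $\supp Z$. Put
\begin{equation}
 v=\frac{Z}{2|\nabla g|^2+g^2},\qquad W=(1+V-\omega)gv-2v\Delta g-4\nabla g\cdot\nabla v-g\Delta v,
\end{equation}
with $v=0$ outside $\supp Z$. If $|gv|\le1/2$, then
\begin{equation}
 \hat g=g(1+gv)\in C^{k+1,\alpha},\qquad \hat V=V-\frac{W}{1+gv}\in C^{k-1,\alpha}
\end{equation}
satisfy $(-\Delta+\hat V-\omega)\hat g+S=0$.
\end{lemma}

\begin{proof}
Expand $\Delta(g^2v)$ and use $Z-2|\nabla g|^2v=g^2v$. This gives $(-\Delta+V-\omega)\hat g+S=gW$, and $gW=(V-\hat V)\hat g$.
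\end{proof}

\section{Positive Potentials with a Standing Wave}

\begin{thm}\label{thm:main}
Let $n\ge3$, let $p\ge3$ be an odd integer, let $\epsilon\in\R\setminus\{0\}$, and let $\lambda_1\ne\lambda_2$ be positive. There are a smooth potential $V>0$ on $\R^n$, a number $0<E<|\epsilon|$, and a smooth nonzero function $\phi:\R^n\to\R^2$ such that
\begin{equation}
 \psi(t,x)=e^{-iEt}\phi(x)
\end{equation}
solves \eqref{sys}. The functions $V$, $\phi$ and all their derivatives decay exponentially.
\end{thm}

We begin with a reduction. Changing the sign of $\psi_2$ and exchanging the components if necessary, we may assume $\epsilon>0$ and $\lambda_1>\lambda_2$. Multiplying $\psi$ by a constant, we may assume $\lambda_1-\lambda_2=2$. The scaling
$\phi\to\kappa^{2/(p-1)}\phi(\kappa x)$, $V\to\kappa^2V(\kappa x)$
multiplies $\epsilon$ and $E$ by $\kappa^2$. So it is enough to treat one value of $\epsilon$, which we are free to choose. We take $\epsilon-E=1$ and $\epsilon+E=\omega$, with $\omega$ large.

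With $\phi=(f+g,f-g)$, the equations become
\begin{equation}\label{fg}
 (-\Delta+V+1)f+N_1(f,g)=0,\qquad(-\Delta+V-\omega)g+N_2(f,g)=0 .
\end{equation}
Here $N_1$ and $N_2$ are $\frac12[\lambda_1(f+g)^p\pm\lambda_2(f-g)^p]$, respectively. Since $p$ is odd,
\begin{equation}\label{struct}
 N_1=g^p+fP_1(f,g),\qquad N_2=f^p+gP_2(f,g),
\end{equation}
where $P_1,P_2$ are real homogeneous polynomials of degree $p-1$. This is all that we use about the nonlinearity.

Theorem \ref{thm:main} follows from the next two propositions.

\begin{prop}\label{prop:in}
There are radii $2<R_1<R_2<3$ and a smooth function $\Phi$ on $\{R_1\le|x|\le3\}$, with
\begin{equation}\label{Phi}
 \Delta\Phi=2\Phi,\qquad x\cdot\nabla\Phi<0,\qquad\Phi=0\ \text{ for }|x|=3,
\end{equation}
such that the following holds. Along a sequence $m\to\infty$ there are positive numbers $\omega\to\infty$ and $b\to0$, and smooth real solutions $(f,g,V)$ of \eqref{fg} on $\{|x|\le R_2\}$, with $V\ge1/2$ and
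\begin{equation}\label{limit}
 b^{-1}f\to\Phi,\qquad\omega b^{-p}g\to\Phi^p\qquad\text{in }C^4(A),\quad A=\{R_1\le|x|\le R_2\}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:out}
For large $m$, the restriction of these solutions to $\{|x|\le R_1\}$ extends to a smooth solution of \eqref{fg} on $\R^n$ with $V>0$. Every derivative of $f$, $g$ and $V$ is bounded by a multiple of $e^{-|x|}$.
\end{prop}

\begin{remark}
For $p=3$ one may add the cross terms $\lambda_{12}|\psi_2|^2\psi_1$ and $\lambda_{12}|\psi_1|^2\psi_2$ to \eqref{sys}. They preserve \eqref{struct}, so Theorem \ref{thm:main} still holds.
\end{remark}

\section{Ring Potential}
In this section we build the leading terms of $g$ and $f$.

Write $x=(y,z)\in\R^2\times\R^{n-2}$, and let $(r,\theta)$ be polar coordinates for $y$. Let
\[
 d(x)=\big((r-1)^2+|z|^2\big)^{1/2},\qquad T_\ell=\{d<\ell\}.
\]
Thus $T_\ell$ is a tube around the unit circle. All cutoff functions take values in $[0,1]$ and depend only on $(r,|z|)$.

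Let $\zeta\in C_c^\infty(T_{1/2})$ equal $1$ on $T_{1/4}$. Let $j_\eta$ be the convolution of $\max(t+\eta,0)$ with an even mollifier supported in $[-\eta/2,\eta/2]$. Define
\begin{equation}
 U(x)=\zeta(x)\,j_\eta(|x|^2-1)\ge0 .
\end{equation}
Then $U=0$ for $|x|^2\le1-2\eta$ and outside $T_{1/2}$. Since $t+\eta\le j_\eta(t)\le|t|+\eta$ and $r^2-2+r^{-2}\ge(r-1)^2$, we have
\begin{equation}\label{well}
 1+\eta+d^2\le U+r^{-2}\le1+\eta+Cd\qquad\text{on }T_{1/4}.
\end{equation}
Let $\zeta_0\in C_c^\infty(T_{s/4})$ equal $1$ on $T_{s/8}$. For $\nu\in[0,1]$, put
\begin{equation}
 V_0=1+m^2U,\qquad V_1=V_0+\nu\zeta_0 .
\end{equation}
We write $H_j=-\Delta+V_j$ on $B$.

\subsection{The Trapped Mode}

\begin{lemma}\label{lem:trap}
There are $\nu\in[0,1]$, $\omega=(1+\eta+o(1))m^2$, and a positive function $h=h(r,|z|)$ on $T_{1/4}$, with $\max h=1$ and $(-\Delta+V_1+m^2r^{-2})h=\omega h$, such that:
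\begin{enumerate}
\item the distance from $\omega$ to the spectrum of $H_0$ is at least $cm^{-n}$;
\item $h\le e^{-md^2/4+o(m)}$ on $T_{1/4}$;
\item $|\nabla h|\le C\sqrt s\,mh$ and $h\ge e^{-md-o(m)}$ on $T_{3s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_\nu$ be the lowest Dirichlet eigenvalue of $-\Delta+V_1+m^2r^{-2}$ on $T_{1/4}$. Let $h_\nu>0$ be its $L^2$-normalized eigenfunction. By uniqueness, $h_\nu$ depends only on $(r,|z|)$. From \eqref{well} and trial functions supported near the circle,
\[
 (1+\eta)m^2+m^2\int d^2h_\nu^2\le\omega_\nu\le(1+\eta+o(1))m^2,
\]
uniformly in $\nu$. Hence $\int\zeta_0h_1^2\to1$. Using $h_1$ as a trial function for $\nu=0$, we get $\omega_1-\omega_0\ge1/2$. The operator $H_0\ge-\Delta$ has at most $Cm^n$ eigenvalues below $3m^2$, and $\omega_\nu$ is continuous in $\nu$. So (1) holds for some $\nu$. We fix this $\nu$ and put $\omega=\omega_\nu$, $h=h_\nu/\max h_\nu$.

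Multiply the equation by $e^{md^2/2}h$ and integrate. By \eqref{well},
\[
 \int\big(\tfrac34d^2-o(1)\big)e^{md^2/2}h^2\le0 .
\]
Thus $\|e^{md^2/4}h\|_{L^2}\le e^{o(m)}$. Elliptic estimates on balls of radius $1/m$ give (2).

On $T_{4s}$ we have $|\Delta h|\le Csm^2h$. Harnack's inequality and the gradient estimate, on balls of radius $(\sqrt s\,m)^{-1}$, give the first part of (3). By (2), $h$ equals $1$ at a point where $d=o(1)$. Integrate the gradient bound from this point along a segment in the variables $(r,|z|)$. As $C\sqrt s\le1$, this gives the second part.
\end{proof}

Let $\chi_0\in C_c^\infty(T_{1/5})$ equal $1$ on $T_{1/6}$, and put
\begin{equation}\label{quasi}
 u=\chi_0h\cos m\theta,\qquad\mathcal R=(H_1-\omega)u .
\end{equation}
The error $\mathcal R$ vanishes on $T_{1/6}$. By (2) and (E1), it is $O(e^{-m/150})$ with all its derivatives.

\subsection{Creating a Slow Wave}
The source $u^p$ contains only angular momenta of size at least $m$. We now break this symmetry near the point $x_0=(1-2\eta,0,\dots,0)$. Note that $U$ vanishes in a neighborhood of $x_0$ independent of $m$, and that $h(x_0)\ge e^{-3\eta m}$.

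Fix a nonzero $\xi_0\ge0$ in $C_c^\infty(\{|x|<s\})$. Put $\xi(x)=\xi_0(m(x-x_0))$ and $\tau=m^{-3}$. On $\supp\xi$, Lemma \ref{lem:trap} gives
\begin{equation}\label{nearx0}
 |u-h(x_0)|\le Cs\,h(x_0),\qquad|\nabla u|\le C\sqrt s\,mu .
\end{equation}
Define
\begin{equation}
 g_0=(1-\tau\xi)u,\qquad V_2=V_1-\frac{\tau}{1-\tau\xi}\Big(\Delta\xi+2\frac{\nabla u}{u}\cdot\nabla\xi\Big),
\end{equation}
with $V_2=V_1$ outside $\supp\xi$. Then $V_2$ is smooth, $V_2=V_1+O(1/m)$, and
\begin{equation}\label{g0}
 (H_2-\omega)g_0=\mathcal R,\qquad|g_0|+|\nabla g_0|\ge e^{-3sm}\ \text{ on }T_{2s}.
\end{equation}
The lower bound holds because $|g_0|+|\partial_\theta g_0|\ge ch$ there. We set
\begin{equation}
 f_0=-(H_2+1)^{-1}g_0^p .
\end{equation}
All derivatives of $f_0$, $g_0$ and $V_2$ are polynomially bounded.

\begin{lemma}\label{lem:slow}
Along a subsequence there are a decomposition $f_0=\hi+\lo$ and numbers $a$, with $e^{-4p\eta m}\le a\le1$, such that:
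\begin{enumerate}
\item $\hi$ and all its derivatives are $O(e^{-cs^2m})$ on $B\setminus T_{3s/4}$;
\item $(-\Delta+V_0+1)\lo=0$ and $\lo=O(a)$ on $B\setminus T_{s/4}$;
\item $\lo/a$ converges in $C^\infty(\{2\le|x|\le3\})$ to a solution of $\Delta\Phi=2\Phi$, which is positive for $|x|<3$ and vanishes for $|x|=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hi=-(H_1+1)^{-1}u^p$. Write $\cos^pt=\sum c_j\cos jt$, where $1\le j\le p$, $c_j\ge0$ and $\sum c_j=1$. Separating the angle, we get
\[
 \hi=-\sum c_jk_j\cos jm\theta,\qquad(H_1+1+j^2m^2r^{-2})k_j=(\chi_0h)^p,\qquad k_j\ge0 .
\]
Since $r<3$ in $B$, the maximum principle gives $k_j\le Y_{m/3}*(\chi_0h)^p\le1$. By (E3) and Lemma \ref{lem:trap}(2), $k_j\le e^{-cs^2m}$ outside $T_{s/2}$. With (E1), this proves (1).

We need a sharper bound near $x_0$. On $T_s$ we have $m/r\ge M:=m/(1+s)$. By the maximum principle on $T_s$ and (E2),
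\[
 k_j\le Y_M*(1_{T_s}h^p)+Ce^{-csm}\qquad\text{on }T_{s/2}.
\]
For $x,x'\in T_s$, Lemma \ref{lem:trap}(3) gives $h(x')\le h(x)e^{C\sqrt s\,m|x-x'|}$. Also $h\ge e^{-4\eta m}$ on $T_{3\eta}$. Using (E3) and $\eta\ll s$, we conclude that
\begin{equation}\label{hibound}
 |\hi|\le(1+C\sqrt s)m^{-2}h^p\qquad\text{on }T_{3\eta}.
\end{equation}
The gradient estimate on $\{|x-x_0|<2/m\}$ then gives $|\nabla\hi|\le Cm^{-1}h(x_0)^p$ on $\supp\xi$.

The remainder $\lo=f_0-\hi$ solves $(H_2+1)\lo=Q$, where
\[
 Q=u^p-g_0^p-(V_2-V_1)\hi
 =\tau\Big[pu^p\xi+\hi\Big(\Delta\xi+2\frac{\nabla u}{u}\cdot\nabla\xi\Big)\Big]+O(\tau^2h(x_0)^p).
\]
The function $Q$ is supported in $\supp\xi$ and is $O(\tau h(x_0)^p)$. We claim that its integral has a sign. On $\supp\xi$ we have $\Delta\hi=(V_1+1)\hi+u^p$ and $\Delta u=(V_1-\omega)u$. After integration by parts, the integral of the square bracket is therefore $\int\xi D$, with
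\[
 D=(p+1)u^p+\Big(2\omega+1-V_1+2\frac{|\nabla u|^2}{u^2}\Big)\hi-2\frac{\nabla u}{u}\cdot\nabla\hi .
\]
Since $V_1\le2$ there, \eqref{nearx0} and \eqref{hibound} give
\[
 D\ge(p-1-C\sqrt s)\,h(x_0)^p\ge h(x_0)^p .
\]
So $a:=\int Q$ is positive and comparable to $\tau m^{-n}h(x_0)^p$. In particular $e^{-4p\eta m}\le a\le1$ and $\int|Q|=O(a)$.

Let $G(x,x')$ be the Green function of $H_2+1$. It is positive and at most $C|x-x'|^{2-n}$, which gives (2). In a fixed neighborhood of $x_0$ the potential $V_2$ is bounded independently of $m$. Hence $G(x,\cdot)$ is uniformly Lipschitz near $x_0$ for $|x|\ge3/2$, and
\[
 \lo(x)/a=G(x,x_0)+O(1/m)\qquad(|x|\ge3/2).
\]
The set $\{|x|^2<1-2\eta\}\cup(B\setminus\overline{T_{1/2}})$ is open and connected, it contains $x_0$, and $V_2+1\le4$ on it. So $G$ is bounded below on this set by its Dirichlet Green function for $-\Delta+4$, which does not depend on $m$. Finally, $\Delta\lo=2\lo$ for $|x|>3/2$. Elliptic estimates and compactness give (3).
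\end{proof}

\subsection{The Slow Wave Hardly Radiates}
By Hopf's lemma, we can fix $2<R_1<R_2<3$ so that \eqref{Phi} holds. Choose $\chi_1\in C_c^\infty(B)$ equal to $0$ on $T_{3s/4}$ and to $1$ on $\{|x|\le R_2\}\setminus T_s$.

\begin{lemma}\label{lem:norad}
We have $\omega a^{-p}(H_0-\omega)^{-1}(\chi_1f_0^p)\to-\Phi^p$ in $C^4(A)$.
\end{lemma}

\begin{proof}
The resolvent is polynomially bounded by Lemma \ref{lem:trap}(1) and (E1). If $\eta\ll s^2$, then $\hi/a$ and its derivatives are exponentially small on $\supp\chi_1$. So we may replace $a^{-p}\chi_1f_0^p$ by $S=\chi_1(\lo/a)^p$.

Let $x\in\supp\chi_1$. If $U(x)\ge m^{-1/2}$, then $V_0\ge m^{3/2}/2$ on a ball of radius $cm^{-1/2}$ around $x$. By (E2) and (E1), all derivatives of $S$ at $x$ are $O(m^{-\infty})$.

If $U(x)\le m^{-1/2}$, then $\partial^\beta V_0=O(m^{3/2+3|\beta|/4})$ on the ball of radius $m^{-3/4}$ around $x$. Rescaling this ball to unit size, we get $\partial^\beta S(x)=O(m^{3|\beta|/4})$.

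In both cases $\partial^\beta H_0^JS=O(m^{3J/2+3|\beta|/4})$ for every $J$. Since $S\in C_c^\infty(B)$,
\[
 \omega(H_0-\omega)^{-1}S=-\sum_{j=0}^{J-1}\omega^{-j}H_0^jS+\omega^{1-J}(H_0-\omega)^{-1}H_0^JS .
\]
As $\omega\ge m^2$, the last term tends to $0$ in $C^4(\overline B)$ for a large fixed $J$. On $A$ we have $V_0=1$ and $S\to\Phi^p$ in $C^\infty$, so the sum tends to $\Phi^p$ there.
\end{proof}

\section{Exact Solution on a Ball}

\begin{proof}[Proof of Proposition \ref{prop:in}]
Put $\delta=e^{-m/(300(p+1))}$. We seek the solution of \eqref{fg} in the form $\delta^{1/(p-1)}(\delta f,g)$. By \eqref{struct}, the new unknowns must satisfy
\begin{align}
 \big(-\Delta+V+\delta P_1(\delta f,g)+1\big)f+g^p&=0,\label{eqf}\\
 \big(-\Delta+V+\delta P_2(\delta f,g)-\omega\big)g+\delta^{p+1}f^p&=0.\label{eqg}
\end{align}
Let
\[
 \mathcal K=\{f\in C^{4,\alpha}(\overline B;\R):\ \|f-f_0\|_{C^{4,\alpha}}\le\delta^{1/2}\}.
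\]
Given $f\in\mathcal K$, we first find $g$ and $V$ solving \eqref{eqg} for $|x|\le R_2$. Put
\begin{equation}\label{w}
 w=-(H_0-\omega)^{-1}\big(\mathcal R+\delta^{p+1}(\chi_1f_0^p+f^p-f_0^p)\big).
\end{equation}
By \eqref{g0}, for $|x|\le R_2$,
\[
 (-\Delta+V_2-\omega)(g_0+w)+\delta^{p+1}f^p=Z,\qquad
 Z:=\delta^{p+1}\chi_2f_0^p+(V_2-V_0)w .
\]
Here $\chi_2=1_{T_s}(1-\chi_1)$ is smooth, and $Z$ is supported in $\overline{T_s}$. Since $\mathcal R=O(\delta^{2(p+1)})$, the $C^{6,\alpha}$ norms of $w$ and $Z$ are $O(m^C\delta^{p+1})$.

By \eqref{g0}, $|g_0+w|+|\nabla(g_0+w)|\ge e^{-4sm}$ on $T_{2s}$, if $s$ is small. So the division lemma applies to $g_0+w$ and $V_2$. It changes them only on $\overline{T_s}$, and gives functions $g$ and $\hat V$ on $\overline B$ with
\[
 \|g-g_0\|_{C^{5,\alpha}}+\|\hat V-V_2\|_{C^{3,\alpha}}\le e^{Csm}\delta^{p+1}\le\delta .
\]
The last inequality, and the condition on $v$ in the lemma, hold for $s$ small. Put $V=\hat V-\delta P_2(\delta f,g)$. Then \eqref{eqg} holds for $|x|\le R_2$, and $\|V-V_2\|_{C^{3,\alpha}}=O(m^C\delta)$. In particular $V\ge1/2$.

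Now define
\[
 \mathcal Tf=-\big(-\Delta+V+\delta P_1(\delta f,g)+1\big)^{-1}g^p .
\]
Subtracting the equation for $f_0$ and using (E1), we get $\|\mathcal Tf-f_0\|_{C^{5,\alpha}}=O(m^C\delta)$. So, for large $m$, the continuous map $\mathcal T$ sends $\mathcal K$ into a compact subset of $\mathcal K$. Schauder's theorem gives a fixed point, which solves \eqref{eqf} and \eqref{eqg} for $|x|\le R_2$.

The construction gains one derivative. If $f\in C^{k,\alpha}$, then $w,Z\in C^{k+2,\alpha}$, $g\in C^{k+1,\alpha}$, $V\in C^{k-1,\alpha}$ and $\mathcal Tf\in C^{k+1,\alpha}$. Hence $f$, $g$ and $V$ are smooth.

For $\eta$ small, $\delta^{1/2}a^{-p}$ is exponentially small. By Lemma \ref{lem:slow}, $f/a\to\Phi$ in $C^4(A)$. On $A$ we have $g=w$, so \eqref{w} and Lemma \ref{lem:norad} give $\omega\delta^{-p-1}a^{-p}g\to\Phi^p$ in $C^4(A)$. In the original unknowns this is \eqref{limit}, with $b=\delta^{p/(p-1)}a$.
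\end{proof}

\section{Continuation to Infinity}
We return to the unknowns of \eqref{fg} and write $\rho=|x|$, $\mu=\omega+1$.

Where $f>0$, put $q=g/f$. Eliminating $V$ from \eqref{fg}, we find
\begin{equation}\label{ratio}
 \dv(f^2\nabla q)+\mu f^2q=f^{p+1}\Pi(q),\qquad\Pi(q)=N_2(1,q)-qN_1(1,q).
\end{equation}
Here $\Pi$ is a polynomial with $\Pi(0)=1$. Conversely, a solution of \eqref{ratio} with $f>0$ solves \eqref{fg} with
\begin{equation}\label{readV}
 V=\frac{\Delta f}{f}-1-f^{p-1}N_1(1,q).
\end{equation}
When $q>0$ as well, we introduce positive functions $\Psi,\Theta$ by
\begin{equation}\label{PsiTheta}
 q=\mu^{-1}(b\Psi)^{p-1},\qquad f=b\Psi\Theta^{-1/(p-1)} .
\end{equation}
Multiplying \eqref{ratio} by $\mu f^{-p-1}$ turns it into
\begin{equation}\label{transport}
 2Y\cdot\nabla\Theta+(\mu+\sigma)\Theta=\mu\Pi(q),
\end{equation}
where $Y=-\nabla\log\Psi$ and $\sigma=(p^2-1)|Y|^2-(p-1)\dv Y$. For prescribed $\Psi$, this is a linear transport equation for $\Theta$.

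Let $\Phi_*$ be a positive decaying radial solution of $\Delta\Phi_*=(1+e^{-\rho})\Phi_*$ on $\rho\ge1$. It is strictly decreasing and bounded by a multiple of $e^{-\rho}$. The function $\Phi_*'/\Phi_*+1$ tends to $0$ at infinity, with all its derivatives. We normalize $\Phi_*$ so that $\Phi_*\le\Phi/2$ on $A$.

\begin{lemma}\label{lem:profile}
There is a smooth positive function $\widetilde\Phi$ on $\rho\ge R_1$, equal to $\Phi$ on $A$ and to $\Phi_*$ for $\rho\ge3$, such that $\partial_\rho\widetilde\Phi<0$ and $\Delta\widetilde\Phi\ge(1+e^{-\rho})\widetilde\Phi$.
\end{lemma}

\begin{proof}
We use the standard regularized maximum. Let $\kappa$ be smooth and convex, with $\kappa(t)=\max(t,1)$ for $|t-1|\ge1/2$. The function $L(t_1,t_2)=t_2\kappa(t_1/t_2)$ is convex, homogeneous of degree one, and nondecreasing in each variable. Take $\widetilde\Phi=L(\Phi,\Phi_*)$ for $\rho\le3$. It equals $\Phi$ on $A$ and $\Phi_*$ near $\rho=3$, and its radial derivative is negative. By convexity and Euler's identity,
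\[
 \Delta\widetilde\Phi\ge\partial_1L\,\Delta\Phi+\partial_2L\,\Delta\Phi_*\ge(1+e^{-\rho})\widetilde\Phi .\qedhere
\]
\end{proof}

Next we find an exact radial solution near infinity.

\begin{lemma}\label{lem:tail}
There is $R_3\ge3$ such that, for large $m$, equation \eqref{ratio} has a radial solution
\[
 f=b\Phi_*,\qquad q=\mu^{-1}(b\Phi_*)^{p-1}\Theta_*\qquad(\rho\ge R_3),
\]
with $\|\Theta_*-1\|_{C^4}\to0$. All derivatives of $\Theta_*$ are bounded.
\end{lemma}

\begin{proof}
Put $\Theta_*=1+v$. The equation reads
\begin{equation}\label{ode}
 v''-2pv'+\mu v=a_1v'-a_0(1+v)+\mu(\Pi(q)-1),
\end{equation}
where
\[
 a_1=-2p\Big(\frac{\Phi_*'}{\Phi_*}+1\Big)-\frac{n-1}{\rho},\qquad a_0=\Phi_*^{-p-1}\dv(\Phi_*^2\nabla\Phi_*^{p-1}).
\]
All derivatives of $a_0$ are bounded, and $a_1$ is as small as we like in $C^4[R_3,\infty)$ if $R_3$ is large. With $k=\sqrt{\mu-p^2}$, the operator on the left has the right inverse
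\[
 (IF)(\rho)=\int_0^\infty e^{-pt}\,\frac{\sin kt}{k}\,F(\rho+t)\ud t .
\]
For the norm $\|v\|_*=\|v'\|_{C^4}+\sqrt\mu\,\|v\|_{C^4}$ we have $\|IF\|_*\le C\|F\|_{C^4}$. On a fixed ball for this norm, the three terms on the right of \eqref{ode} have Lipschitz constants $C\|a_1\|_{C^4}$, $O(\mu^{-1/2})$ and $O(b^{p-1})$. Their values at $v=0$ are $O(1)$ in $C^4$. The contraction principle gives a solution with $\|v\|_*=O(1)$. Bounds on higher derivatives follow by differentiating \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:out}]
By \eqref{limit}, the interior solution has the form \eqref{PsiTheta} on $A$, with $\Psi_{\mathrm{in}}\to\Phi$ and $\Theta_{\mathrm{in}}\to1$ in $C^4(A)$. The solution of Lemma \ref{lem:tail} has this form with $\Psi_*=\Phi_*\Theta_*^{1/(p-1)}$ and $\Theta_*$. Using fixed cutoffs, we choose a smooth $\Psi$ on $\rho\ge R_1$ such that
\[
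 \Psi=\Psi_{\mathrm{in}}\ \text{ near }\rho=R_1,\qquad\Psi=\Psi_*\ \text{ for }\rho\ge R_3+1,\qquad\|\Psi/\widetilde\Phi-1\|_{C^4}\to0 .
\]
The vector field $Y$ is bounded in $C^3$, and its radial component has a positive lower bound, both uniformly in $m$. So its trajectories from the sphere $\rho=R_1$ fill the exterior region.

Solve \eqref{transport} with $\Theta=\Theta_{\mathrm{in}}$ on this sphere. The solution is smooth, and by uniqueness it equals $\Theta_{\mathrm{in}}$ near the sphere. The function $\Theta-1$ satisfies the same equation with right side $\mu(\Pi(q)-1)-\sigma$, which is $O(1)$ in $C^2$. Let
\[
 \mathcal N=\Big(\sum_{|\beta|\le2}|\partial^\beta(\Theta-1)|^2\Big)^{1/2}.
\]
Differentiating the equation up to two times, we get
\[
 2Y\cdot\nabla\mathcal N\le-(\mu-O(1))\mathcal N+O(1).
\]
Since $\mathcal N=o(1)$ on the sphere, $\|\Theta-1\|_{C^2}\to0$ on $\rho\ge R_1$. In particular $\Theta>0$. Hence \eqref{PsiTheta} and \eqref{readV} define a smooth solution of \eqref{fg}, which agrees with the interior solution near $\rho=R_1$.

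It remains to check the sign and the decay of $V$. For $R_1\le\rho\le R_3+1$ we have $f/b\to\widetilde\Phi$ in $C^2$. By Lemma \ref{lem:profile}, $V\ge e^{-\rho}-o(1)>0$ there.

For $\rho\ge R_3+1$, the difference $\Theta-\Theta_*$ solves \eqref{transport} with zero right side. The same differential inequality, now without a source, shows that this difference and its first two derivatives are $o(1)e^{-2\rho}$. Since $f=b\Phi_*(\Theta_*/\Theta)^{1/(p-1)}$ and $p\ge3$, formula \eqref{readV} gives
\[
 V=e^{-\rho}+o(1)e^{-2\rho}>0 .
\]

Now fix $m$ large. In the last region $Y$ and $\sigma$ are radial, with bounded derivatives of all orders. So $\Theta-\Theta_*$ is a smooth function of $x/|x|$ multiplied by $\exp\big(-\int_{R_3+1}^\rho(\mu+\sigma)/(2|Y|)\big)$. All its derivatives are therefore bounded by multiples of $e^{-2\rho}$. The stated decay of $f$, $g=qf$ and $V$ follows.
\end{proof}

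This completes the proof of Theorem \ref{thm:main}.

\section{Application}
Throughout this section, $V$, $\phi$ and $E$ are those of Theorem \ref{thm:main}. We write $\mathsf S(\psi_1,\psi_2)=(\psi_2,\psi_1)$.

\subsection{Scattering and Morawetz Estimates}
Since $V$ is positive and rapidly decreasing, $H$ has no eigenvalues \cite{Kato} and no resonance at zero. By \cite{JSS}, $\|e^{-itH}\|_{L^1\to L^\infty}$ is then bounded by a multiple of $|t|^{-n/2}$. Thus the trapping below is a purely nonlinear effect.

\begin{cor}\label{cor:noscat}
The global solution $\psi=e^{-iEt}\phi$ of \eqref{sys} does not scatter: there is no $\psi_+\in L^2$ with
\[
 \|\psi(t)-e^{-it(H+\epsilon\mathsf S)}\psi_+\|_{L^2}\to0\qquad\text{as }t\to\infty .
\]
Moreover, $\int_0^\infty\!\int w(x)|\psi|^k\ud x\ud t=\infty$ for every weight $w>0$ and every $k>0$.
\end{cor}

\begin{proof}
The linear evolution tends weakly to zero, while $|(\psi(t),\phi)|=\|\phi\|_{L^2}^2$. The second statement holds because $|\psi|$ is independent of $t$.
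\end{proof}

The next statement involves only the scalar operator $H$.

\begin{cor}\label{cor:nomult}
Let $X$ be a smooth real vector field whose derivatives grow at most polynomially. If $i[H,\gamma_X]\ge0$ on Schwartz functions and $\dv X\ge0$, then $\dv X\equiv0$.
\end{cor}

\begin{proof}
Apply \eqref{virial}, summed over the components, to $e^{-iEt}\phi$. The left side vanishes, so
\[
 \sum_{j=1}^2\Big\{(\phi_j,i[H,\gamma_X]\phi_j)+2\lambda_j\frac{p-1}{p+1}\int(\dv X)\phi_j^{p+1}\ud x\Big\}=0 .
\]
All terms are nonnegative. Hence $\phi$ vanishes on the open set $\{\dv X>0\}$. The function $\phi_1+i\phi_2$ solves a Schr\"odinger equation with a bounded complex potential. By unique continuation, this open set is empty.
\end{proof}

The multi-center fields of \cite{SX} have strictly positive divergence. So for this potential, no choice of centers and positive weights gives a positive commutator.

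\subsection{Klein--Gordon and Wave Equations}

\begin{cor}\label{cor:KG}
Let $M^2\ge|\epsilon|$. The defocusing system
\[
 \partial_t^2u_j+(H+M^2)u_j+\epsilon(\mathsf Su)_j+\lambda_j|u_j|^{p-1}u_j=0,\qquad j=1,2,
\]
has a nonzero, complex-valued, time-periodic solution that decays exponentially in space.
\end{cor}

\begin{proof}
Take $u=e^{-it\sqrt{M^2+E}}\phi$.
\end{proof}

For $\epsilon=-M^2$, these are two defocusing wave equations joined by the elastic energy $\frac12M^2|u_1-u_2|^2$. Every term of their energy is nonnegative, and their local energy need not decay.

\end{document}
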